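\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\begin{document}
\title{A Finiteness Theorem for the Goormaghtigh Equation with One Fixed Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $n>2$ be a fixed integer. By comparing a solution of the Goormaghtigh equation $(x^m-1)/(x-1)=(y^n-1)/(y-1)$ with an algebraic number of much smaller height, we prove that only finitely many solutions $(x,y,m)$ with $y>x>1$ have $\gcd(x,y)=1$, and that only finitely many have a prime power as one of the bases. These solutions satisfy $\log x<10^{10}n^{12}$ and $\log m<2\cdot10^{11}n^{13}$. For arbitrary solutions we show that $\gcd(x,y)=x^{1/(n-1)+o(1)}$ as $x\to\infty$, uniformly in $m$.
\end{abstract}

\section{Introduction}

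For a positive integer $j$, put $P_j(X)=1+X+\dots+X^{j-1}$. This paper concerns the integer solutions $(x,y,m,n)$ of the equation
\begin{equation}\label{1.1}
P_m(x)=P_n(y),\qquad y>x>1,\quad m>n>2.
\end{equation}

In 1917, R. Goormaghtigh \cite{goo} recorded the solutions $(2,5,5,3)$ and $(2,90,13,3)$. It is conjectured that there are no others, but even finiteness is unknown. H. Davenport, D. J. Lewis and A. Schinzel \cite{dls} proved finiteness when both exponents are fixed. Under the condition $\gcd(m-1,n-1)>1$, Yu. V. Nesterenko and T. N. Shorey \cite{ns} proved it when the ratio $(m-1)/(n-1)$ is fixed, and Y. Bugeaud and T. N. Shorey \cite{bs} when this ratio is bounded.

The next problem is to prove finiteness when only $n$ is fixed (see \cite{bgm}). M. A. Bennett, A. Gherga and D. Kreso \cite{bgk} did so for the solutions with $\gcd(m-1,n-1)>1$. For $n=3$ and arbitrary $m$, M.-H. Le \cite{le1,le2} showed that there is no further solution in which $x$ is a prime power, or $\gcd(x,y)=1$, or $x\mid y$. These two papers rely on the equation being quadratic in $y$. For fixed $n\ge4$ and arbitrary $m$, finiteness was, as far as we know, open even for prime $x$ and $y$. We settle the problem for every $n$ in each of Le's three cases.

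\begin{theo}\label{t1}
Let $(x,y,m,n)$ be a solution of \eqref{1.1} which satisfies one of the following conditions:
\begin{enumerate}
\item[\rm(i)] $\gcd(x,y)=1$;
\item[\rm(ii)] $x\mid y$;
\item[\rm(iii)] $x$ or $y$ is a prime power;
\item[\rm(iv)] $x$ has fewer distinct prime factors than $n-1$ has positive divisors.
\end{enumerate}
Then $\log x<10^{10}n^{12}$ and $\log m<2\cdot10^{11}n^{13}$. In particular, for each $n$ these solutions form a finite and effectively computable set.
\end{theo}

Theorem \ref{t1} follows from a result which holds for all solutions.

\begin{theo}\label{t2}
Let $(x,y,m,n)$ be a solution of \eqref{1.1}, let $H\in\mathbb Z[Y]$ be a monic divisor of $P_n(Y)-1$ of degree $r\ge1$, and let $0<\varepsilon\le1$. If
\begin{equation}\label{1.2}
\log x\ge10^{10}n^4r^3\varepsilon^{-8},
\end{equation}
then
\begin{equation}\label{1.3}
\gcd(x,H(y))\ge x^{r/(n-1)-\varepsilon}.
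\end{equation}
\end{theo}

For fixed $m$ and $n$, estimates like \eqref{1.3} are classical. They are instances of Weil's decomposition theorem, which is closely tied to the theorems of Runge and Skolem; see E. Bombieri \cite{bo2} and M. Abouzaid \cite{abo}. The new feature is that \eqref{1.2} does not involve $m$. We use Runge's method only for small $m$. For large $m$ we use the two-point method of Thue and Siegel (cf.\ \cite{bo1}). The two points are $y$ and a zero of $(x-1)P_n(Y)+1$, and the zeros of this polynomial also serve as the numbers which $y$ approximates. Related ideas occur in the graded Pad\'e approximations of G. V. Chudnovsky \cite{chu}, and F. Amoroso, D. Masser and U. Zannier \cite{amz} have used Thue's method to obtain height bounds independent of an exponent.

Take $H=Y$ and $H=P_{n-1}$ in Theorem \ref{t2}. Since $y$ and $P_{n-1}(y)$ are coprime, every solution with $\log x\ge10^{10}n^7\varepsilon^{-8}$ satisfies
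\begin{equation}\label{1.4}
x^{1/(n-1)-\varepsilon}\le\gcd(x,y)\le x^{1/(n-1)+\varepsilon}.
\end{equation}
By Lemma \ref{3l2} below, for given $n$ and $\varepsilon$ only finitely many solutions lie outside the range \eqref{1.4}. Our method does not exclude solutions inside it, so the problem for fixed $n$ and unrestricted bases remains open.

\section{Preliminaries}

For a place $v$ of a number field $L$, let $|\cdot|_v$ extend the usual real or $p$-adic absolute value of $\mathbb Q$, and put $w_v=[L_v:\mathbb Q_v]/[L:\mathbb Q]$. The product formula reads $\sum_vw_v\log|\beta|_v=0$ for $\beta\in L^*$. For a nonzero vector $\mathbf c$ over $L$, put $|\mathbf c|_v=\max_i|c_i|_v$ and $h(\mathbf c)=\sum_vw_v\log|\mathbf c|_v$. The height of a number $\beta$ is that of the vector $(1,\beta)$, and the height of a polynomial is that of its coefficient vector. For a polynomial $A(U,V)$ we write
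\[
A_{p,q}=\frac1{p!\,q!}\,\frac{\partial^{p+q}A}{\partial U^p\,\partial V^q}.
\]

\begin{lemma}[{\cite[Lemma 2.9.1]{bg}}]\label{2l1}
A system of at most $M$ homogeneous linear equations in $N>M$ unknowns, with integer coefficients of absolute value at most $B$ $(B\ge1)$, has a nonzero integer solution whose entries have absolute value at most $(NB)^{M/(N-M)}$.
\end{lemma}

\begin{lemma}[{\cite{bv}; see \cite[Section 2.9]{bg}}]\label{2l2}
A system of at most $M$ homogeneous linear equations over $L$ in $N>M$ unknowns, whose nonzero rows have height at most $B$ $(B\ge0)$, has a nonzero solution $\mathbf c\in L^N$ with
\[
h(\mathbf c)\le\frac M{N-M}\Big(B+\frac12\log N\Big)+C_L,
\]
where $C_L$ depends only on $L$.
\end{lemma}

\begin{lemma}[{Roth's lemma, \cite[Lemma 6.3.7]{bg}}]\label{2l3}
Let $d_1,d_2$ be positive integers, and let $A\in L[U,V]$ be nonzero with $\deg_UA\le d_1$ and $\deg_VA\le d_2$. Let $\xi_1,\xi_2\in L$ and $0<\sigma\le1/2$. If
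\[
d_2\le\sigma d_1,\qquad \min\{d_1h(\xi_1),d_2h(\xi_2)\}\ge\sigma^{-1}(h(A)+8d_1),
\]
then $A_{p,q}(\xi_1,\xi_2)\ne0$ for some $p,q\ge0$ with $p/d_1+q/d_2\le4\sqrt\sigma$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 2.3]{beg}}]\label{2l4}
Let $f\in\mathbb Z[Y]$ have degree $k\ge2$, no multiple zeros, and coefficients of absolute value at most $B$. If $f(y)=x^m$ in integers with $x,m\ge2$, then $m\le(10k^2)^{40k}B^{11k}$.
\end{lemma}

\begin{lemma}\label{2l5}
Let $j\ge3$, let $\beta\in L$ be a zero of $P_j'$, and put $t=P_j(\beta)$. Then $\min\{1,|t|_v\}=|j|_v$ at every finite place $v$.
\end{lemma}

\begin{proof}
The number $\beta$ is a multiple zero of $(Y-1)(P_j(Y)-t)=Y^j-tY+t-1$. Hence
\begin{equation}\label{2.1}
t=j\beta^{j-1},\qquad (j-1)\beta^j-j\beta^{j-1}+1=0.
\end{equation}
The second equality gives $|\beta|_v\ge1$, so $|t|_v\ge|j|_v$. This settles the case $|j|_v=1$. If $|j|_v<1$, then $|j-1|_v=1$, and \eqref{2.1} gives $|\beta|_v=1$ and $|t|_v=|j|_v$.
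\end{proof}

The next lemma goes back to \cite{dls}. We include a short proof.

\begin{lemma}\label{2l6}
If $m>n>2$, then $F(X,Y)=P_n(Y)-P_m(X)$ is irreducible in $\mathbb C[X,Y]$.
\end{lemma}

\begin{proof}
Otherwise $F=F_1F_2$, where both factors are monic and of positive degree in $Y$. As $X\to+\infty$, the zeros of $F(X,\cdot)$, divided by $X^{(m-1)/(n-1)}$, tend to the distinct $(n-1)$-th roots of unity. So the resultant of $F_1$ and $F_2$ with respect to $Y$ is a nonconstant polynomial in $X$, and $F_1,F_2$ have a common zero $(\alpha,\beta)$. At this point $P_m'(\alpha)=P_n'(\beta)=0$ and $P_m(\alpha)=P_n(\beta)$. By Lemma \ref{2l5}, we get $|m|_v=|n|_v$ for all finite $v$, which contradicts $m>n$.
\end{proof}

\section{Some lemmas on the solutions of \eqref{1.1}}

From now on $(x,y,m,n)$ is a solution of \eqref{1.1}. We put
\[
k=n-1,\qquad\lambda=\frac{\log x}k,\qquad\Phi(Y)=P_n(Y)-1=\frac{Y(Y^k-1)}{Y-1}.
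\]
Let $\Omega$ be the set of the $k$ zeros of $\Phi$. It consists of $0$ and the $k$-th roots of unity other than $1$. Since $\Phi'(0)=1$ and $\Phi'(\omega)=k/(\omega-1)$ for the other zeros, at every finite place we have
\begin{equation}\label{3.1}
|\Phi'(\omega)|_v\ge|k|_v,\qquad\omega\in\Omega.
\end{equation}
We shall also use a consequence of the ultrametric inequality. If $v$ is finite and $\gamma$ is an element of a finite set $\Gamma$ which is $v$-adically nearest to $z$, then
\begin{equation}\label{3.2}
|z-\gamma'|_v\ge|\gamma-\gamma'|_v,\qquad\gamma'\in\Gamma.
\end{equation}

\begin{lemma}\label{3l1}
We have $x\mid\Phi(y)$ and $x^{m/2}<y^k<x^m$.
\end{lemma}

\begin{proof}
The first claim follows from $\Phi(y)=x+\dots+x^{m-1}$. Further, $y^k<P_n(y)=P_m(x)<x^m$. Since $m\ge4$, we also have $2y^k>P_n(y)>x^{m-1}\ge2x^{m/2}$.
\end{proof}

\begin{lemma}\label{3l2}
The polynomial $f(Y)=(x-1)P_n(Y)+1$ has no multiple zeros, and $f(y)=x^m$. Moreover, $m\le(10k^2)^{40k}x^{11k}$.
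\end{lemma}

\begin{proof}
A multiple zero $\beta$ of $f$ would satisfy $P_n'(\beta)=0$ and $P_n(\beta)=-1/(x-1)$. By Lemma \ref{2l5}, this gives $|n|_v=1$ for all finite $v$, which is false. The equality $f(y)=x^m$ is a restatement of \eqref{1.1}, and the last claim follows from Lemma \ref{2l4} with $B=x$.
\end{proof}

\begin{lemma}\label{3l3}
Under any of the conditions of Theorem \ref{t1}, $\Phi$ has a nonconstant monic divisor $H\in\mathbb Z[Y]$ with $\gcd(x,H(y))\le k$.
\end{lemma}

\begin{proof}
In case (i) take $H=Y$. In case (ii) take $H=P_k$, so that $H(y)\equiv1\pmod x$.

Consider case (iv). The number of monic irreducible factors of $\Phi$ over $\mathbb Q$ equals the number of positive divisors of $k$. For each prime $p\mid x$, choose a place $v\mid p$ of $\mathbb Q(\Omega)$ and an element $\omega_p\in\Omega$ which is $v$-adically nearest to $y$. By (iv), some monic irreducible factor $H$ vanishes at none of the $\omega_p$. By \eqref{3.1} and \eqref{3.2},
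\[
|H(y)|_v\ge|H(\omega_p)|_v\ge|\Phi'(\omega_p)|_v\ge|k|_v.
\]
Hence $\gcd(x,H(y))$ divides $k$.

Finally, consider case (iii). If $x$ is a prime power, then (iv) holds, because $k\ge2$. If $y$ is a power of a prime $p$ and $p\mid x$, then $xP_{m-1}(x)=yP_k(y)$ gives $y\mid x$, which is impossible. So (i) holds whenever $y$ is a prime power.
\end{proof}

\section{The equation $(x-1)P_n(Y)+1=0$}

Let $\theta_1,\dots,\theta_k$ be the zeros of $f$, and let $L$ be the field generated by them and by $\Omega$. Then
\begin{equation}\label{4.1}
P_n(\theta_j)=-\frac1{x-1},\qquad\Phi(\theta_j)=-\frac x{x-1},\qquad\prod_{i=1}^k(y-\theta_i)=\frac{x^m}{x-1}.
\end{equation}
By Lemma \ref{3l2}, the number $\Delta=\prod_{i<j}(\theta_i-\theta_j)$ is not zero.

\begin{lemma}\label{4l1}
We have $\max\{1,|\theta_j|_v\}^k=|x-1|_v^{-1}$ if $v$ is finite, and $|\theta_j|_v\le2$ if $v$ is infinite. Consequently $k^{-1}\log(x-1)\le h(\theta_j)\le\lambda+1$.
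\end{lemma}

\begin{proof}
Since $P_n$ is monic of degree $k$ with integer coefficients, we have $\max\{1,|P_n(\theta_j)|_v\}=\max\{1,|\theta_j|_v\}^k$ at finite places. Now use \eqref{4.1}. At an infinite place $|P_n(\theta_j)|_v\le1$, so $\theta_j$ lies within distance $1$ of a zero of $P_n$, and these zeros are roots of unity.
\end{proof}

Let $S$ be the set of finite places of $L$ with $|x|_v<1$. For $v\in S$ we have $|x-1|_v=1$, so all the $\theta_j$ are $v$-integral. For each $v\in S$ and each $j$, choose an element $\omega_j(v)\in\Omega$ which is $v$-adically nearest to $\theta_j$. Also choose an index $i(v)$ such that $\theta_{i(v)}$ is a zero of $f$ which is $v$-adically nearest to $y$.

\begin{lemma}\label{4l2}
For $v\in S$ and $1\le j\le k$, we have
\[
|\theta_j-\omega_j(v)|_v\le\frac{|x|_v}{|k|_v},\qquad
|y-\theta_{i(v)}|_v\le\min\Big\{|x|_v,\frac{|x|_v^m}{|\Delta|_v}\Big\}.
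\]
\end{lemma}

\begin{proof}
Write $\omega=\omega_j(v)$ and $i=i(v)$. By \eqref{3.2} and \eqref{4.1},
\[
|\theta_j-\omega|_v\,|\Phi'(\omega)|_v\le|\Phi(\theta_j)|_v=|x|_v,
\]
and the first claim follows from \eqref{3.1}. The product of the $k$ numbers $|y-\theta_l|_v$ is $|x|_v^m$, so the least of them is at most $|x|_v^{m/k}\le|x|_v$. By \eqref{3.2}, the product of the others is at least $\prod_{l\ne i}|\theta_i-\theta_l|_v\ge|\Delta|_v$.
\end{proof}

For $v\in S$, put $\mu_v=-w_v\log|x|_v/\log x$. These numbers are positive and have sum $1$. For $\omega\in\Omega$ and $1\le i,j\le k$, put
\begin{equation}\label{4.2}
s_j(\omega,i)=\sum_{\substack{v\in S\\ \omega_j(v)=\omega,\ i(v)=i}}\mu_v.
\end{equation}
For each $j$, the $k^2$ numbers $s_j(\omega,i)$ have sum $1$, so the sum of their squares is at least $k^{-2}$. The following lemma, which is the main step of the paper, shows that this bound is nearly attained.

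\begin{lemma}\label{4l3}
Let $0<\eta\le1/4$ and $T=2^{10}k^2\eta^{-3}$. If $\min\{\lambda,m\}\ge T$, then
\[
\sum_{\omega\in\Omega}\sum_{i=1}^ks_j(\omega,i)^2<\frac{(1+4\eta)^2}{k^2},\qquad1\le j\le k.
\]
\end{lemma}

\begin{proof}
Fix $j$. Write $\theta=\theta_j$, $s=s_j$ and $\rho=(\sum s(\omega,i)^2)^{1/2}$, and assume that $k\rho\ge1+4\eta$. Put $t(\omega,i)=(1-\eta)s(\omega,i)/\rho$. Then
\begin{equation}\label{4.3}
\sum_{\omega,i}t(\omega,i)^2=(1-\eta)^2,\qquad
k\sum_{\omega,i}s(\omega,i)t(\omega,i)=(1-\eta)k\rho\ge1+2\eta.
\end{equation}
Put $E=(m+\lambda)/\eta$. By the hypothesis,
\begin{equation}\label{4.4}
\frac E{m\lambda}\le\frac2{\eta T}=\frac{\eta^2}{512k^2}.
\end{equation}
Let $d$ be a positive integer. We shall let $d$ tend to infinity with all other data fixed, and the $O$-constants may depend on these data.

\emph{Step 1: the auxiliary polynomial.} For $0\le b\le d$, put $e_b=\lceil mb/k\rceil$. Consider
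\begin{equation}\label{4.5}
A(U,V)=\sum_{b=0}^d\ \sum_{0\le a\le md-ke_b}c_{ab}\,U^aP_n(U)^{e_b}V^b,
\end{equation}
with an unknown vector $\mathbf c=(c_{ab})$ over $L$. We have $\deg_UA\le md$ and $\deg_VA\le d$, and $A\ne0$ if $\mathbf c\ne0$. The number of unknowns is $N=md^2/2+O(d)$. For every pair $(\omega,i)$ we impose the conditions
\begin{equation}\label{4.6}
A_{p,q}(\omega,\theta_i)=0\quad\text{whenever}\quad p+mq<md\,t(\omega,i).
\end{equation}
By \eqref{4.3}, the total number of conditions is $M=(1-\eta)^2md^2/2+O(d)$. So $M/(N-M)$ tends to $(1-\eta)^2/(2\eta-\eta^2)$, which is less than $1/(2\eta)$.

The coefficient of $c_{ab}$ in \eqref{4.6} is zero if $b<q$. Otherwise it is $\binom bq\theta_i^{b-q}$ times the coefficient of $Z^p$ in $(\omega+Z)^aP_n(\omega+Z)^{e_b}$. This polynomial is a product of at most $md$ factors $Z+\gamma$, where $\gamma$ is an algebraic integer whose conjugates have modulus at most $2$. By Lemma \ref{4l1}, each nonzero row of the system therefore has height at most
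\[
md\log3+d\log2+d(\lambda+1)\le d(2m+\lambda).
\]
For large $d$, Lemma \ref{2l2} gives a solution $\mathbf c\ne0$ with
\begin{equation}\label{4.7}
h(\mathbf c)\le dE.
\end{equation}
The coefficients of $U^aP_n(U)^{e_b}$ are integers of absolute value at most $2^{md}$. Since $m\le E/4$, for large $d$ we get
\begin{equation}\label{4.8}
h(A)+8md\le dE+md\log2+\log N+8md\le4dE.
\end{equation}

\emph{Step 2: a nonzero value.} We apply Lemma \ref{2l3} at $(\theta,y)$ with $d_1=md$, $d_2=d$ and $\sigma=\eta^2/(64k^2)$. Clearly $1/m\le\sigma$. Since $x\ge3$, Lemmas \ref{3l1} and \ref{4l1} give $h(y)\ge m\lambda/2$ and $h(\theta)\ge\lambda/2$. By \eqref{4.4} and \eqref{4.8},
\[
\min\{d_1h(\theta),d_2h(y)\}\ge\frac{md\lambda}2\ge\frac{4dE}\sigma\ge\frac{h(A)+8d_1}\sigma.
\]
Hence there are $p_0,q_0\ge0$ such that
\begin{equation}\label{4.9}
\beta=A_{p_0,q_0}(\theta,y)\ne0,\qquad\nu=p_0+mq_0\le\frac{\eta md}{2k}.
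\end{equation}

\emph{Step 3: local estimates.} First let $v$ be infinite, and embed $L$ in $\mathbb C$ accordingly. The disc $|U-\theta|\le1/x$ is contained in the disc $|U|\le3$, where $|P_n'(U)|\le k4^{k-1}$. By \eqref{4.1}, on the smaller disc we have
\[
|P_n(U)|\le\frac1{x-1}+\frac{k4^{k-1}}x\le\frac{8^k}x.
\]
By Cauchy's inequality, the $p_0$-th Taylor coefficient of $U^aP_n(U)^{e_b}$ at $\theta$ has modulus at most $8^{md}x^{p_0-e_b}$. By Lemma \ref{3l1}, we have $\binom b{q_0}y^{b-q_0}\le2^dx^{e_b}$. So \eqref{4.5} gives
\begin{equation}\label{4.10}
|\beta|_v\le N\,16^{md}x^\nu|\mathbf c|_v.
\end{equation}

Next let $v$ be finite and not in $S$. Since $y$ is an integer, Lemma \ref{4l1} gives
\begin{equation}\label{4.11}
|\beta|_v\le|x-1|_v^{-md/k}|\mathbf c|_v.
\end{equation}

Finally let $v\in S$, and write $\omega=\omega_j(v)$ and $i=i(v)$. Taylor's formula at $(\omega,\theta_i)$ reads
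\[
\beta=\sum_{p=p_0}^{md}\sum_{q=q_0}^d\binom p{p_0}\binom q{q_0}A_{p,q}(\omega,\theta_i)\,(\theta-\omega)^{p-p_0}(y-\theta_i)^{q-q_0}.
\]
Here $|A_{p,q}(\omega,\theta_i)|_v\le|\mathbf c|_v$, because $\omega$ and $\theta_i$ are $v$-integral. By \eqref{4.6}, every nonzero term has $(p-p_0)+m(q-q_0)\ge md\,t(\omega,i)-\nu$. Hence, by Lemma \ref{4l2},
\begin{equation}\label{4.12}
|\beta|_v\le|k|_v^{-md}\,|\Delta|_v^{-d}\,|x|_v^{md\,t(\omega,i)-\nu}\,|\mathbf c|_v.
\end{equation}

\emph{Step 4: the product formula.} From \eqref{4.2} and \eqref{4.10}--\eqref{4.12} we obtain
\begin{multline*}
md\log x\sum_{\omega,i}s(\omega,i)t(\omega,i)\\
\le md\lambda+2\nu\log x+h(\mathbf c)+\log N+md\log(16k)+d\,h(\Delta).
\end{multline*}
By \eqref{4.3}, the left side is at least $(1+2\eta)md\lambda$. By \eqref{4.9}, we have $2\nu\log x\le\eta md\lambda$. By Lemma \ref{4l1},
\[
h(\Delta)\le\binom k2(2\lambda+2+\log2)\le2k^2\lambda.
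\]
We insert these bounds and \eqref{4.7}, divide by $md\lambda$, and let $d\to\infty$. Using \eqref{4.4} and $\log(16k)\le k^2$, we get
\[
\eta\le\frac E{m\lambda}+\frac{\log(16k)}\lambda+\frac{2k^2}m
\le\frac{\eta^2}{512k^2}+\frac{3\eta^3}{1024}<\eta.
\]
This contradiction proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{t2} for large $m$}

In this section and the next we assume \eqref{1.2}, and we put
\[
g=\gcd(x,H(y)),\qquad\eta=\frac{\varepsilon^2}{48r},\qquad T=2^{10}k^2\eta^{-3}.
\]
Since $2^{10}\cdot48^3<1.2\cdot10^8$, it follows from \eqref{1.2} that
\begin{equation}\label{5.1}
\log x>80k^2\varepsilon^{-2}T.
\end{equation}

Suppose that $m\ge T$. By \eqref{5.1} we also have $\lambda\ge T$. So Lemma \ref{4l3} gives, for every $j$,
\[
\sum_{\omega,i}\Big(s_j(\omega,i)-\frac1{k^2}\Big)^2=\sum_{\omega,i}s_j(\omega,i)^2-\frac1{k^2}<\frac{12\eta}{k^2}=\frac{\varepsilon^2}{4rk^2}.
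\]
We apply the Cauchy--Schwarz inequality to the $r$ terms with $H(\omega)=0$ and $i=j$. It gives
\begin{equation}\label{5.2}
\sum_{H(\omega)=0}s_j(\omega,j)\ge\frac r{k^2}-\frac\varepsilon{2k}.
\end{equation}
Let $S'$ be the set of $v\in S$ for which $\omega_{i(v)}(v)$ is a zero of $H$. Summing \eqref{5.2} over $j$, we get
\begin{equation}\label{5.3}
\sum_{v\in S'}\mu_v\ge\frac rk-\frac\varepsilon2.
\end{equation}

Let $v\in S'$, $i=i(v)$ and $\omega=\omega_i(v)$. The zeros of $H$ are algebraic integers, so Lemma \ref{4l2} gives
\[
|H(y)|_v\le|y-\omega|_v\le\max\{|y-\theta_i|_v,|\theta_i-\omega|_v\}\le\frac{|x|_v}{|k|_v}.
\]
Thus $|g|_v=\max\{|x|_v,|H(y)|_v\}\le|x|_v/|k|_v$ for $v\in S'$. At the other finite places $|g|_v\le1$. By the product formula and \eqref{5.3},
\[
\log g\ge-\sum_{v\in S'}w_v\log|g|_v\ge\Big(\frac rk-\frac\varepsilon2\Big)\log x-\log k.
\]
By \eqref{5.1} we have $\log k\le(\varepsilon/2)\log x$. Therefore \eqref{1.3} holds for $m\ge T$.

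\section{Proof of Theorem \ref{t2} for small $m$}

Now suppose that $m<T$. By \eqref{5.1},
\begin{equation}\label{6.1}
\log x>80k^2m\varepsilon^{-2}.
\end{equation}
If $r=k$, then $g=x$ by Lemma \ref{3l1}. So we may assume that $r<k$. Put
\[
K=\Big\lceil\frac{4m}\varepsilon\Big\rceil,\qquad D=\Big\lceil\Big(1-\frac rk+\frac\varepsilon2\Big)K\Big\rceil.
\]
Then $2k<K\le5m/\varepsilon$ and $D\le2K$. Let $F$ be as in Lemma \ref{2l6}. The ring $\mathcal R=\mathbb Z[X,Y]/(X^K,F)$ is a free $\mathbb Z$-module with basis $X^aY^b$, where $0\le a<K$ and $0\le b<k$. We look for a nonzero polynomial $R\in\mathbb Z[X,Y]$ with
\begin{equation}\label{6.2}
\deg_XR<D,\qquad\deg_YR<k,\qquad R\,H^K=0\ \text{ in }\mathcal R.
\end{equation}
This is a system of linear equations in $kD$ unknowns.

We first bound its rank. In $\mathcal R$ we have $\Phi(Y)=X+\dots+X^{m-1}$. Hence $\Phi(Y)^K=0$, and by inverting this power series modulo $X^K$ we see that $X$ is a polynomial in $\Phi(Y)$. So $\mathcal R$ is generated as a ring by $Y$. Since $H^K$ is annihilated by the monic polynomial $(\Phi/H)^K$, the ideal $H^K\mathcal R$ is spanned by the elements $H^KY^b$ with $0\le b<(k-r)K$. The rank of the system is therefore at most $(k-r)K$.

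To bound its coefficients, we use the submultiplicative norm
\[
\Big\|\sum u_{ab}X^aY^b\Big\|=\sum|u_{ab}|\,2^{-a}3^b
\]
on $\mathbb C[X,Y]$. A polynomial is expressed in the basis of $\mathcal R$ by deleting multiples of $X^K$ and repeatedly replacing $Y^k$ with
\[
(X+\dots+X^{m-1})-(Y+\dots+Y^{k-1}).
\]
The norm of the last polynomial is less than $3^k$, so neither operation increases the norm. The zeros of $H$ have modulus at most $1$, whence $\|H\|\le4^{k-1}$. Thus, for $b<k$, the coordinates of $X^aY^bH^K$ in $\mathcal R$ have absolute value at most $2^K3^k4^{(k-1)K}\le4^{kK}$.

We apply Lemma \ref{2l1} to a maximal independent subset of the equations. Since $kD-(k-r)K\ge\varepsilon kK/2$ and $kD\le2^{kK}$, there is a nonzero solution $R$ of \eqref{6.2} for which the sum $\Lambda$ of the absolute values of the coefficients satisfies
\begin{equation}\label{6.3}
\log\Lambda\le\log(kD)+\frac2\varepsilon\log(kD\,4^{kK})<\frac{5kK}\varepsilon.
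\end{equation}

We claim that $R(x,y)\ne0$. Let $W(X)=\prod_{i=1}^kR(X,Y_i)$, where $Y_1,\dots,Y_k$ are the zeros of $F(X,\cdot)$. Then $W\in\mathbb Z[X]$, and $W\ne0$ by Lemma \ref{2l6}, because $\deg_YR<k$. The product $\prod_i\max\{1,|Y_i|\}$ is at most the sum of the absolute values of the coefficients of $F(X,\cdot)$. For $|X|=1$ this sum is less than $2m$. So $|W|\le(2m\Lambda)^k$ on the unit circle, and the same bound holds for the coefficients of $W$. If $R(x,y)=0$, then $W(x)=0$, and $x$ divides the lowest nonzero coefficient of $W$. By \eqref{6.3}, this gives
\[
\log x\le k\log(2m\Lambda)\le\frac{6k^2K}\varepsilon\le\frac{30k^2m}{\varepsilon^2},
\]
contrary to \eqref{6.1}. The claim follows.

Since $F(x,y)=0$, we see from \eqref{6.2} that $x^K$ divides $R(x,y)H(y)^K$. Hence $(x/g)^K$ divides the nonzero integer $R(x,y)$. By Lemma \ref{3l1} and $m\le\varepsilon K/4$,
\[
\Big(\frac xg\Big)^K\le\Lambda x^{D-1}y^{k-1}\le\Lambda x^{D-1+m}\le\Lambda x^{(1-r/k+3\varepsilon/4)K}.
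\]
By \eqref{6.1} and \eqref{6.3}, we conclude that
\[
\log g\ge\Big(\frac rk-\frac{3\varepsilon}4\Big)\log x-\frac{5k}\varepsilon\ge\Big(\frac rk-\varepsilon\Big)\log x.
\]
Together with Section 5, this proves Theorem \ref{t2}.\qed

\section{Proof of Theorem \ref{t1}}

Let $H$ be the polynomial given by Lemma \ref{3l3}. Let $r$ be its degree, and put $\varepsilon=r/n$. Suppose that $\log x\ge10^{10}n^{12}$. Then \eqref{1.2} holds, because $n^4r^3\varepsilon^{-8}=n^{12}r^{-5}$. By Theorem \ref{t2},
\[
k\ge\gcd(x,H(y))\ge x^{r/k-r/n}\ge x^{1/(kn)}.
\]
This gives $\log x\le kn\log k$, a contradiction. Hence $\log x<10^{10}n^{12}$, and by Lemma \ref{3l2},
\[
\log m\le40k\log(10k^2)+11k\log x<2\cdot10^{11}n^{13}.
\]
Since $y<x^m$ by Lemma \ref{3l1}, all of $x$, $y$ and $m$ are explicitly bounded in terms of $n$.\qed

\end{document}
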